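# Validated connecting orbits for fully nonlinear PDEs via Chebyshev series on the whole time axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a fully spectral method for proving the existence of connecting orbits of polynomial systems of PDEs on a torus, and we show that it succeeds for every transversal orbit between hyperbolic equilibria. The system may be quasilinear or fully nonlinear, and its Cauchy problem may be ill-posed. After compactifying time, the orbit and its two equilibria form a single zero of a map on a Fourier–Chebyshev algebra. The difficulty is that the linearization is not diagonally dominant in either index. We write down all but finitely many columns of an approximate right inverse, which reduces the proof to one Newton–Kantorovich inequality. The validated orbit can be computed in time polynomial in the number of digits. As an application, given an a priori bound, a finite computation finds all equilibria of a Morse–Smale gradient system and proves which of them are connected and which are not.

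## 1 Introduction

We study connecting orbits of systems of the form

$$
u_t+\mathcal N(u)=0,\qquad \mathcal N(u)=P\big(x,(\partial^\alpha u)_{|\alpha|=m},S_1u,\dots,S_Ju\big), \tag{1.1}
$$

where $u(t,x)$ is a real vector, $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $m\ge1$. The map $P$ is a polynomial whose coefficients are rational trigonometric polynomials in $x$. The $S_j$ are real Fourier multipliers of lower order, such as the identity, lower derivatives or the Biot–Savart operator. Their symbols have entries in $\mathbb Q+i\mathbb Q$, are computable in time polynomial in $|k|$, and obey a known bound $|S_j(k)|\le C\langle k\rangle^{m-1}$. Here $|k|=\sum|k_i|$ and $\langle k\rangle=1+|k|$.

Our starting point is the Fourier–Chebyshev integrator of Cyranka and Lessard [11]. They name connecting orbits as the goal of their program and identify three obstacles: derivatives in the nonlinearity, short time steps and the wrapping effect. Cadiot and Lessard [10] have since treated lower order derivatives and longer steps. Other integrators appear in [2, 3, 4, 14, 23], and projected boundary value problems are studied in [19]. Particular connections have been proved by combining integration or invariant manifolds with a local analysis near the equilibria [12, 22]; see also [6]. Connections can also be forced topologically [5, 13]. These works concern semilinear equations. We know of no earlier validation method for connecting orbits of quasilinear systems, and of no theorem that a method for PDEs validates every transversal connection.

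A *connecting orbit* is a smooth solution $u$ of (1.1) on $\mathbb R\times\mathbb T^d$ that converges in $C^\infty$ to equilibria $u_\pm$ as $t\to\pm\infty$. Constant solutions are allowed. Write

$$
\mathcal A=D\mathcal N(u)=\sum_{|\alpha|=m}a_\alpha\partial^\alpha+\sum_j c_jS_j,\qquad a(t,x,k)=\sum_{|\alpha|=m}a_\alpha(t,x)(ik)^\alpha ,
$$

and let $\mathcal A_\pm=D\mathcal N(u_\pm)$. We call $u$ *regular* if the following hold.

- **(H1)** The matrix $a(t,x,k)$ has no eigenvalue on $i\mathbb R$, for $t\in[-\infty,\infty]$, $x\in\mathbb T^d$ and $k\in\mathbb R^d\setminus\{0\}$.
- **(H2)** The operators $\mathcal A_\pm-i\xi$ are bijective on $C^\infty(\mathbb T^d)$ for all $\xi\in\mathbb R$.
- **(H3)** For every $f\in C_c^\infty(\mathbb R\times\mathbb T^d)$, the equation $v_t+\mathcal Av=f$ has a smooth solution with all derivatives bounded.

Condition (H1) holds for every system that is parabolic along the closure of the orbit. Condition (H2) is hyperbolicity, and (H3) is the usual linear form of transversality [9, 21].

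The norm $\|\cdot\|_X$ below is defined in Section 2. It controls $u$, $u_t$ and the spatial derivatives of order at most $m$, uniformly on $\mathbb R\times\mathbb T^d$. A *certificate* (Definition 4.1) is a finite rational object that can be checked by a finite computation. It contains a Fourier–Chebyshev polynomial $\bar u$ and provides an error bound $r_0$.

**Theorem 1.1.**

(a) *Every certificate proves the existence of a regular connecting orbit $\hat u$ with $\|\hat u-\bar u\|_X\le r_0$.*

(b) *For every regular connecting orbit $u$ and every $\varepsilon>0$ there is a certificate with $\|u-\bar u\|_X+r_0<\varepsilon$, whose orbit $\hat u$ joins the same equilibria as $u$.*

(c) *For a fixed certificate, the coefficients of $\hat u$ are $O(e^{-\kappa\sqrt{n+|k|}})$ for some $\kappa>0$, and $\hat u$ can be computed with error $2^{-\nu}$ in $X$ in time polynomial in $\nu$.*

The second result concerns all bounded solutions at once. Let $\mathcal K_\beta$ be the set of solutions on $\mathbb R\times\mathbb T^d$ with $\sup_t\sum_k\langle k\rangle^{3m}|u_k(t)|\le\beta$. A *chain* from $p$ to $q$ is a nonempty finite sequence of nonconstant solutions in $\mathcal K_\beta$ leading successively from the equilibrium $p$, through other equilibria, to $q$. A *cycle* is a chain from $p$ to $p$.

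**Theorem 1.2.** *There is an algorithm whose input is (1.1) and a rational $\beta$ such that all connecting orbits lie in $\mathcal K_\beta$, with the following properties.*

(a) *If it stops, it has found all equilibria in $\mathcal K_\beta$, has proved that every element of $\mathcal K_\beta$ converges to equilibria as $t\to\pm\infty$, and has decided for every pair $p,q$ whether a chain leads from $p$ to $q$.*

(b) *It stops whenever every element of $\mathcal K_\beta$ is a regular connecting orbit and there is no cycle.*

The method is as follows. We map the time axis onto $(-1,1)$ and expand the entire orbit in one Fourier–Chebyshev series. Zeros of $F(u)=u_t+\mathcal N(u)$ in this space are automatically connecting orbits. We solve $F=0$ with an approximate *right* inverse of $DF(\bar u)$. This requires no phase condition, no invariant manifold and no time step, so there is no wrapping effect.

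The main difficulty lies in $DF(\bar u)$. The time derivative has off-diagonal entries proportional to the Chebyshev index $n$, and the variable coefficients $a_\alpha$ produce off-diagonal entries of size $|k|^m$. However, on an $\ell^1$ space an approximate inverse can be built one column at a time. For large $k$ we invert the principal symbol. For small $k$ and large $n$ we use the resolvents of $\mathcal A_\pm$. Lemma 3.2 bounds both families uniformly, and only finitely many columns remain.

Several ingredients have precedents. Compactified time is used in non-rigorous spectral computations [7, 20]. Breden [8] inverts a variable coefficient in a Wiener algebra to validate steady states of nonlinear diffusion problems. Lemma 3.1 is an $\ell^1$ version of ellipticity with a parameter [1], and the use of a right inverse goes back to Graves [16]. The proof of Theorem 1.2 uses transition graphs in the spirit of [18]; a computability theorem for structurally stable planar flows is proved in [15].

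The results have limitations. We report no implementation, and the thresholds in Section 3 are far from optimal. Theorem 1.2 comes with no complexity bound. Connections between periodic orbits are not treated.

Section 2 introduces the spaces and the fixed point argument, and Section 3 constructs the approximate inverse. Theorem 1.1 is proved in Section 4. Section 5 proves Theorem 1.2 and discusses some models.

## 2 General set-up and a Newton–Kantorovich type argument

### 2.1 The problem formulation and the Banach spaces

Define $\tau(t)\in(-1,1)$ by $d\tau/dt=(1-\tau^2)^2$ and $\tau(0)=0$, and put $\tau=\cos\theta$. Then

$$
\partial_t=-b(\theta)\,\partial_\theta,\qquad b(\theta)\stackrel{\rm def}{=}\sin^3\theta ,
$$

and $1/\sin\theta=O(|t|^{1/2})$ as $t\to\pm\infty$. On Chebyshev polynomials, with $T_{-n}=T_n$,

$$
\partial_tT_n=\tfrac n8\,(3T_{n-1}-3T_{n+1}-T_{n-3}+T_{n+3}).
$$

For $f=\sum f_{n,k}e^{i(n\theta+k\cdot x)}$ on $\mathbb T^{1+d}$, set

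$$
\|f\|_s\stackrel{\rm def}{=}\sum_{n,k}(1+|n|+|k|)^s|f_{n,k}|,\qquad \|f\|=\|f\|_0 .
$$

Vectors carry the sum norm and matrices the induced norm, so $\|fg\|_s\le\|f\|_s\|g\|_s$. For functions of $x$ alone we denote the corresponding space by $\ell^1_s$.

Let $W$ be the space of functions that are even in $\theta$ and have $\|f\|<\infty$. It is an $\ell^1$ space with basis

$$
E_{n,k}=T_n(\tau)\,e^{ik\cdot x}\,\mathbf e,\qquad n\ge0,\ k\in\mathbb Z^d,
$$

where $\mathbf e$ runs through the coordinate vectors and is omitted from the notation. A *polynomial* is a finite combination of the $E_{n,k}$. Its *degree* is the largest $n+|k|$ that occurs. Let $X$ be the Banach space of $v\in W$ with

$$
\|v\|_X\stackrel{\rm def}{=}\|\partial_tv\|+\|\langle D\rangle^mv\|<\infty ,
$$

where $\langle D\rangle$ multiplies the $k$-th Fourier mode by $\langle k\rangle$. Note that $\|v\|_X\le2\|v\|_m$.

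The map $F(u)=\partial_tu+\mathcal N(u)$ is polynomial from $X$ to $W$. If $F(u)=0$ and $u$ is smooth on $\mathbb T^{1+d}$, then $u$ is a connecting orbit, because $b$ vanishes at $\theta=0,\pi$. Linear estimates are made over $\mathbb C$, and $F=0$ is solved among real functions.

**Remark 2.1 (Symmetry).** If (1.1) commutes with $u(x)\mapsto u(-x)$, as in [11], one may restrict all spaces, and (H2)–(H3), to even functions. Replace $e^{ik\cdot x}$ by $\cos(k\cdot x)$ in the basis, and take the even part of each column built from the principal symbol. This increases no norm, so all proofs apply. The same holds for odd functions.

### 2.2 A Newton–Kantorovich type theorem

Let $\bar u$ be a real polynomial and $\mathcal L=DF(\bar u)$. The coefficients $a_\alpha,c_j$ depend polynomially on $u$. Majorizing these polynomials in the algebra $W$ gives an explicit $\Lambda\ge1$ such that, on the ball $\|u-\bar u\|_X\le1$, the three maps

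$$
u\mapsto DF(u)\in B(X,W),\qquad u\mapsto\mathcal A_\pm\in B(\ell^1_m,\ell^1_0),\qquad u\mapsto a(\cdot,k)/|k|^m\in W
$$

are $\Lambda$-Lipschitz. The constant $\Lambda$ depends continuously on the norms of $\bar u$ and of the coefficients of $P$.

**Theorem 2.2.** *Let $M\ge1$ and $Y>0$, and let $A:W\to X$ be a real linear operator with*

$$
\|A\|\le2M,\qquad\|I-\mathcal LA\|\le\tfrac12,\qquad\|F(\bar u)\|\le Y,\qquad 64\Lambda M^2Y<1 .
$$

*Then $\mathcal T(f)=f-F(\bar u+Af)$ is a $\frac34$-contraction of the ball $\|f\|\le4Y$ into its interior. Its fixed point $\hat f$ gives a zero $\hat u=\bar u+A\hat f$ of $F$ with $\|\hat u-\bar u\|_X\le8MY$, and $DF(\hat u)A$ is invertible.*

*Proof.* On the ball of radius $r=4Y$ we have $\|Af\|_X\le8MY<1$. Hence

$$
\|D\mathcal T(f)\|\le Z(r)\stackrel{\rm def}{=}\tfrac12+4\Lambda M^2r<\tfrac34 .
$$

The radii polynomial $r(Z(r)-1)+Y$ equals $Y(64\Lambda M^2Y-1)<0$ at $r=4Y$, so the contraction mapping theorem applies. Finally, $DF(\hat u)A=I-D\mathcal T(\hat f)$. ∎

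## 3 Analysis of the linear operator $\mathcal L$

In this section $\bar u$ is real, smooth on $\mathbb T^{1+d}$ and even in $\theta$. We write $\mathcal L=\partial_t+\mathcal A$, and $\mathcal A_\pm$ are the values of $\mathcal A$ at $\tau=\pm1$.

For $|\alpha|=m$, both $|(k+l)^\alpha-k^\alpha|$ and $|S_j(k+l)|$ are at most $C\langle k\rangle^{m-1}\langle l\rangle^m$. Therefore

$$
\big\|\langle D\rangle^s\big(\mathcal A(e^{ik\cdot x}w)-e^{ik\cdot x}a(\cdot,k)w\big)\big\|\le C\langle k\rangle^{s+m-1}\|\langle D\rangle^{s+m}w\|, \tag{3.1}
$$

where $C$ is computable from $s$ and the $\|\cdot\|_s$ norms of the coefficients. The same estimate holds for $\mathcal A_\pm$. It also holds for their formal adjoints, with $a^*$ in place of $a$ and with $C$ depending on the $\|\cdot\|_{s+m}$ norms.

### 3.1 Bounds on the imaginary axis

Put $R_\pm(\xi)=(\mathcal A_\pm-i\xi)^{-1}$. For an integer $s\ge0$ we need the bounds

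$$
\|(a(\cdot,k)-i\xi)^{-1}\|_s\le\frac{\Gamma_s}{|k|^m+|\xi|}\qquad\big((k,\xi)\in\mathbb R^{d+1}\setminus\{0\}\big), \tag{3.2}
$$

$$
(1+|\xi|)\|R_\pm(\xi)f\|_s+\|R_\pm(\xi)f\|_{s+m}\le\Gamma_s\|f\|_s\qquad(\xi\in\mathbb R). \tag{3.3}
$$

**Lemma 3.1.** *If $\bar u$ satisfies (H1) and (H2), then (3.2) and (3.3) follow, for some $\Gamma_s$, from finitely many strict inequalities involving finitely many rational polynomials. We call these data a witness. A witness remains valid, with the same $\Gamma_s$, under small $C^\infty$ perturbations of $\bar u$. It can be checked by a finite computation if $\bar u$ is a rational polynomial. Conversely, (3.2) and (3.3) imply (H1) and (H2).*

*Proof.* By homogeneity, it suffices to prove (3.2) on the compact set $|k|^m+|\xi|=1$. There the inverse is smooth in $(\theta,x)$ and continuous in $(k,\xi)$. Cover the set by finitely many boxes, on each of which one rational polynomial matrix $g$ satisfies $\|I-(a-i\xi)g\|_{s+m}<\frac12$. A Neumann series gives (3.2), even in the norm $\|\cdot\|_{s+m}$.

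For (3.3), let $\rho=|k|^m+|\xi|\ge1$ and $v=e^{ik\cdot x}(a-i\xi)^{-1}\mathbf e$, with $a$ evaluated at $\tau=\pm1$. By (3.1),

$$
\|(\mathcal A_\pm-i\xi)v-e^{ik\cdot x}\mathbf e\|_s\le C\rho^{-1/m}\langle k\rangle^s,\qquad (1+|\xi|)\|v\|_s+\|v\|_{s+m}\le C\langle k\rangle^s .
$$

The residual is below $\frac12\langle k\rangle^s$ once $\rho$ exceeds a computable number. What remains is a finite set of $k$ and a compact interval of $\xi$. By (H2), each of these columns has a smooth exact preimage. We may therefore cover the interval by finitely many subintervals, on each of which one rational polynomial has residual below $\frac12\langle k\rangle^s$. A Neumann series now gives a right inverse satisfying (3.3).

By elliptic theory, the adjoint of $\mathcal A_\pm-i\xi$ is also bijective on $C^\infty$. Include in the witness the same construction for the adjoint. Its surjectivity makes $\mathcal A_\pm-i\xi$ injective, so the right inverse is the inverse.

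All the inequalities used are strict and involve finitely many derivatives of $\bar u$. The converse follows from elliptic regularity. ∎

### 3.2 The basic estimate

For $0<\eta\le\frac14$ let $\Omega_\eta=\{\xi\in\mathbb C:|\operatorname{Im}\xi|\le\eta(1+|\xi|)\}$. Suppose a resolvent $R(\xi)$ is bounded by $\Gamma/(1+|\xi|)$ on the real line, with $\Gamma\ge1$. A Neumann series about $\operatorname{Re}\xi$ extends it holomorphically to $\Omega_\eta$ for $\eta=1/(4\Gamma)$. Since $R'=iR^2$, the extension satisfies

$$
\|R(\xi)\|\le\frac{2\Gamma}{1+|\xi|},\qquad\|\xi R'(\xi)\|\le\frac{4\Gamma^2}{1+|\xi|}. \tag{3.4}
$$

**Lemma 3.2.** *Let $\sigma$ be holomorphic on $\Omega_\eta$, with values in any Banach space, and suppose $\|\sigma(\xi)\|\le(1+|\xi|)^{-1}$. Let $\lambda\ge0$, $\delta=(1+\lambda)^{-1/3}$ and $\iota\in\{0,1\}$. Then the Fourier coefficients $g_j$ of $(\sin\theta)^\iota\,\sigma(\lambda\sin^3\theta)$ satisfy*

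$$
\|g_j\|\le16\,\delta^{1+\iota}e^{-\eta\delta|j|/100},\qquad\text{hence}\qquad\sum_j\|g_j\|\le3300\,\eta^{-1}\delta^\iota .
$$

*Proof.* Let $\theta=\vartheta+iy$ with $|y|\le\eta\delta/100$, and put $\zeta=|\sin\vartheta|$. Then $|\sin\theta-\sin\vartheta|\le2|y|$ and $|\sin\theta|\le\zeta+\delta$. Since $\lambda\delta^3\le1$,

$$
|\lambda\sin^3\theta-\lambda\sin^3\vartheta|\le6\lambda|y|(\zeta+\delta)^2\le\tfrac{24}{100}\,\eta\,\lambda(\zeta^3+\delta^3)\le\tfrac\eta4(1+\lambda\zeta^3).
$$

Thus $\xi=\lambda\sin^3\theta$ lies in $\Omega_\eta$, and

$$
1+|\xi|\ge\tfrac12(1+\lambda\zeta^3)\ge\tfrac14(1+\zeta^3/\delta^3)\ge\tfrac1{16}(1+\zeta/\delta)^3 .
$$

On each horizontal line in the strip, our function is therefore bounded by $16\delta^\iota(1+\zeta/\delta)^{\iota-3}$. Because $\sin\vartheta\ge2\vartheta/\pi$ on $[0,\pi/2]$, this bound has mean at most $16\delta^{1+\iota}$. Shift the contour to the appropriate edge of the strip. ∎

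We apply the lemma when the values $\sigma(\xi)$ are themselves functions of $(\theta,x)$. Write

$$
|\sigma|_s=\sup_{\Omega_\eta}(1+|\xi|)\|\sigma(\xi)\|_s,\qquad\sigma[\lambda](\theta,x)=\sigma(\lambda b(\theta))(\theta,x).
$$

Then $\sigma[\lambda]=\sum_je^{ij\theta}g_j(\theta,x)$, so

$$
\big\|(\sin\theta)^\iota\langle D\rangle^s\sigma[\lambda]\big\|\le C\eta^{-1}\delta^\iota|\sigma|_s . \tag{3.5}
$$

The chain rule gives $\partial_t\sigma[\lambda]=-b\,(\partial_\theta\sigma)[\lambda]-b'\,(\xi\sigma')[\lambda]$. Both $b$ and $b'$ contain a factor $\sin\theta$, hence

$$
\|\partial_t\sigma[\lambda]\|\le C\eta^{-1}\delta\,\big(|\sigma|_1+|\xi\sigma'|_0\big). \tag{3.6}
$$

From now on, $\Gamma\ge1$ is an upper bound for $\Gamma_0$, $\Gamma_m$ and the $\|\cdot\|_1$ norms of the coefficients of $\mathcal A$. In the next two subsections, $C$ and $C_*$ are computable from $\Gamma$ and (1.1). The operator $\mathcal L$ commutes with $\theta\mapsto-\theta$. So we may construct approximate preimages of $e^{i(n\theta+k\cdot x)}\mathbf e$ and then take even parts.

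### 3.3 Columns for large $k$

**Proposition 3.3.** *For $k\ne0$ and every $n\ge0$ there is $v\in X$ with*

$$
\|v\|_X\le C_*,\qquad\|\mathcal Lv-E_{n,k}\|\le C_*/|k| .
$$

*Proof.* Put $\mu=|k|^m$ and $\sigma(\xi)=(a(\cdot,k/|k|)-i\xi)^{-1}\mathbf e$, and define

$$
w=\mu^{-1}\sigma[n/\mu]=(a(\cdot,k)-inb)^{-1}\mathbf e,\qquad v=e^{i(n\theta+k\cdot x)}w .
$$

By (3.2) and (3.4)–(3.6), $\|\langle D\rangle^mw\|+\|\partial_tw\|\le C/\mu$. Since $\partial_te^{in\theta}=-inb\,e^{in\theta}$,

$$
\mathcal Lv-e^{i(n\theta+k\cdot x)}\mathbf e=e^{i(n\theta+k\cdot x)}\partial_tw+e^{in\theta}\big(\mathcal A(e^{ik\cdot x}w)-e^{ik\cdot x}a(\cdot,k)w\big).
$$

By (3.1), this has norm at most $C/|k|$. Also $\|\langle D\rangle^mv\|\le\langle k\rangle^m\|\langle D\rangle^mw\|\le C$, and $\partial_tv=\mathcal Lv-\mathcal Av$ is bounded. ∎

### 3.4 Columns for small $k$ and large $n$

**Proposition 3.4.** *For all $n,k$ there is $v\in X$ with*

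$$
\|v\|_X\le C_*\langle k\rangle^m,\qquad\|\mathcal Lv-E_{n,k}\|\le C_*\langle k\rangle^m(1+n)^{-1/3}.
$$

*Proof.* Let $\chi_\pm=(1\pm\tau)/2$ and define

$$
\sigma_\pm(\xi)=R_\pm(\xi)(e^{ik\cdot x}\mathbf e),\qquad\sigma=\chi_+\sigma_++\chi_-\sigma_-,\qquad v=e^{in\theta}\sigma[n].
$$

By (3.3) and (3.4), $|\sigma_\pm|_m+|\xi\sigma_\pm'|_m\le C\langle k\rangle^m$. Since $(\mathcal A_\pm-inb)\sigma_\pm[n]=e^{ik\cdot x}\mathbf e$,

$$
\mathcal Lv-e^{i(n\theta+k\cdot x)}\mathbf e=e^{in\theta}\Big(\partial_t\sigma[n]+\sum_\pm\chi_\pm(\mathcal A-\mathcal A_\pm)\,\sigma_\pm[n]\Big).
$$

The first term is bounded by (3.6).

Each coefficient $g$ of $\chi_\pm(\mathcal A-\mathcal A_\pm)$ vanishes at both $\tau=1$ and $\tau=-1$. Writing $g=\sum g_j(x)T_j$, we therefore have $g=\sum g_j(T_j-T_{j\bmod2})$. The identity $T_j-T_{j-2}=-2\sin\theta\,\sin((j-1)\theta)$ then gives $\|g/\sin\theta\|\le\|g\|_1$. So the remaining terms are bounded by (3.5) with $\iota=1$ and $s=m$.

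The bound for $\|v\|_X$ follows from (3.5) with $\iota=0$ and from $\partial_tv=\mathcal Lv-\mathcal Av$. ∎

Take $C_*$ to be a positive integer, and set

$$
K=4C_*,\qquad M_*=C_*(1+K)^m,\qquad N=(4M_*)^3. \tag{3.7}
$$

Whenever $|k|\ge K$ or $n\ge N$, the two propositions give a column $v$ with $\|v\|_X\le M_*$ and $\|\mathcal Lv-E_{n,k}\|\le\frac14$.

### 3.5 An approximate inverse with short columns

**Proposition 3.5.** *Let $\bar u$ be a rational polynomial satisfying (H1) and (H2), and let $M\ge M_*$. Suppose that for $|k|<K$ and $n<N$ we are given rational polynomials $v_{n,k}$ with*

$$
\|v_{n,k}\|_X\le M,\qquad\|\mathcal Lv_{n,k}-E_{n,k}\|\le\tfrac14 . \tag{3.8}
$$

*Then there are a computable $B$ and a real operator $A$ with $\|A\|\le2M$ and $\|I-\mathcal LA\|\le\frac12$ that have the following property. With $h=1+n+|k|$, the column $AE_{n,k}$ is a rational polynomial of degree at most $h+B\sqrt h$, computable in time polynomial in $h$.*

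*Proof.* Use Proposition 3.3 for $|k|\ge K$, and Proposition 3.4 for $|k|<K$, $n\ge N$. Write each such column, before taking its even part, as $e^{i(n\theta+k\cdot x)}w$. Apply Lemmas 3.1 and 3.2 in the norm $\|\cdot\|_{7m}$. In both cases $\delta\ge h^{-1/3}$, so

$$
\sum_{j,l}\big(1+(|j|+|l|)h^{-1/3}\big)^{7m}|w_{j,l}|\le C ,
$$

with a computable $C$ independent of $n$ and $k$.

Terms of degree above $h+B\sqrt h$ have $(|j|+|l|)h^{-1/3}\ge Bh^{1/6}$. Since $\|\cdot\|_X\le2\|\cdot\|_m$, their total $X$-norm is at most

$$
Ch^m(Bh^{1/6})^{-6m}=CB^{-6m}.
$$

For large $B$, every $E_{n,k}$ thus has an approximate preimage of degree at most $h+B\sqrt h$, with norm at most $\frac32M$ and residual at most $\frac38$. This includes the finitely many columns in (3.8).

Replace the modulus on $\mathbb C$ by a rational polygonal norm lying between $|z|$ and $\frac98|z|$. Finding a column of this degree with norm at most $2M$ and residual at most $\frac12$ is then a feasible linear program of size polynomial in $h$. Solve it by a fixed polynomial time algorithm. Choose conjugate columns for $k$ and $-k$, and real columns for $k=0$. The norm of an operator on $W$ is the supremum of the norms of its columns. ∎

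## 4 Bounds for the radii polynomial

### 4.1 Certificates

**Definition 4.1.** A *certificate* consists of:

1. a real rational polynomial $\bar u$;
2. witnesses for (3.2)–(3.3) with $s=0$ and $s=m$, and a bound $\Gamma$ as in Section 3.2;
3. a rational $M\ge\max(\Gamma,M_*)$, and rational polynomials $v_{n,k}$ satisfying (3.8) for $|k|<K$, $n<N$;
4. a rational $Y>\|F(\bar u)\|$ such that

$$
64\,\Lambda M^2Y<1 . \tag{4.1}
$$

Its error bound is $r_0=8MY$.

Both $F$ and $\mathcal L$ map rational polynomials to rational polynomials, so all these conditions are finite checks.

### 4.2 Regularity, error control and cost

*Proof of Theorem 1.1(a) and (c).* Proposition 3.5 and Theorem 2.2 give a zero $\hat u$ with $\|\hat u-\bar u\|_X\le r_0$.

*Decay of the coefficients.* Let $W_\kappa$ and $X_\kappa$ be defined like $W$ and $X$, with the additional submultiplicative weight $\omega(n,k)=e^{\kappa\sqrt{|n|+|k|}}$. The operators $\partial_t$ and $\mathcal L$ raise degrees by a bounded amount. Hence the $(n,k)$ columns of $A$, $\partial_tA$ and $I-\mathcal LA$ have degree at most $h+B'\sqrt h$ for some $B'$. On these columns the weight is at most $e^{C\kappa}\omega(n,k)$.

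Consequently, passing to the weighted spaces multiplies the bounds in Theorem 2.2 by factors that tend to $1$ as $\kappa\to0$. The inequalities in its proof are strict. So for small $\kappa>0$, the map $\mathcal T$ is also a contraction of the ball of radius $4Y$ in $W_\kappa$. By uniqueness, $\hat f\in W_\kappa$ and $\hat u\in X_\kappa$. In particular $\hat u$ is smooth on $\mathbb T^{1+d}$, and is a connecting orbit.

*Conditions (H1) and (H2).* We have $\Gamma\Lambda r_0\le8\Lambda M^2Y<\frac18$. By a Neumann series, (3.2) and (3.3) with $s=0$ hold at $\hat u$, with constant $2\Gamma$.

*Condition (H3).* The right inverse $H=A(DF(\hat u)A)^{-1}$ is bounded from $W$ to $X$ and from $W_\kappa$ to $X_\kappa$. For two indices with sizes $h,h'$ and weights $\omega,\omega'$, we have

$$
(h')^s\le C_s\,h^s\,(1+\omega'/\omega),
$$

as one sees by separating the cases $h'\le4h$ and $h'>4h$. Applied to the columns of $H$, this shows that $H$ is bounded in every norm $\|\cdot\|_s$. For $f\in C_c^\infty$, the function $Hf$ is therefore smooth on $\mathbb T^{1+d}$, and all its derivatives in $(t,x)$ are bounded.

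*Cost.* Let $\Pi_L$ be truncation to degree $L$. The map $\Pi_L\mathcal T$ is a $\frac34$-contraction of the same ball of $W$. Its fixed point lies within

$$
4\|\hat f-\Pi_L\hat f\|\le16Ye^{-\kappa\sqrt L}
$$

of $\hat f$. Take $L=O(\nu^2)$ and iterate $O(\nu)$ times, rounding to $O(\nu)$ bits after each step. Each step uses polynomially many columns of $A$ and a fixed number of products of polynomials of degree $O(L)$. The total cost is polynomial in $\nu$. ∎

The constants $B$ and $\kappa$ are computable from the certificate. Hence so are $\hat u$ and its end points, to any accuracy.

### 4.3 Every regular orbit has a certificate

**Lemma 4.2.** *Suppose $\mathcal A_+$ satisfies (3.3) with $s=0$ and constant $\Gamma\ge1$. There are $\gamma,C>0$, computable from $\Gamma$, such that*

$$
\sup_t\phi(t)\|w(t)\|_0\le C\sup_t\phi(t)\|(\partial_t+\mathcal A_+)w(t)\|_0 .
$$

*This holds for every $w$ that is bounded and continuous in $\ell^1_m$, with $w_t$ bounded and continuous in $\ell^1_0$, and every bounded $\phi>0$ with $\phi(t)\le e^{\gamma|t-t'|}\phi(t')$.*

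*Proof.* Let $\eta=1/(4\Gamma)$. Define $G(t)=\frac1{2\pi}\int e^{-i\xi t}R_+(\xi)\,d\xi$, integrating along the curve $\operatorname{Im}\xi=-\operatorname{sgn}(t)\,\eta\,(1+|\operatorname{Re}\xi|)$. By (3.4),

$$
\|G(t)\|\le C\Gamma\int_0^\infty\frac{e^{-\eta(1+y)|t|}}{1+y}\,dy,\qquad\text{so}\qquad\int_{\mathbb R}e^{\eta|t|/2}\|G(t)\|\,dt\le C\Gamma/\eta .
$$

Cauchy's formula shows that the Fourier transform of $G$ is $R_+$. Thus $w=G*(\partial_t+\mathcal A_+)w$, first for compactly supported $w$, and then for bounded $w$ by cutting off. Take $\gamma=\eta/2$. ∎

For an equilibrium $u_+$, a solution $u$ bounded in $\ell^1_m$, and $w=u-u_+$, Taylor's formula and Hölder's inequality give

$$
\|(\partial_t+\mathcal A_+)w\|_0\le C\|w\|_m^2\le C\|w\|_{3m}^{2/3}\|w\|_0^{4/3}. \tag{4.2}
$$

**Lemma 4.3.** *A regular connecting orbit $u$ extends to a smooth even function on $\mathbb T^{1+d}$. So does every solution $v$ in (H3).*

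*Proof.* Lemma 3.1, applied to the constant function $u_+$, allows us to use Lemma 4.2. Let $\chi$ be a smooth cutoff that vanishes for $t\le t_0$ and equals $1$ for $t\ge t_0+1$. Apply Lemma 4.2 to $\chi w$, with $w=u-u_+$ and $\phi=e^{\gamma\min(t,T)}$.

For large $t_0$, the term (4.2) is absorbed by the left side. The term containing $\chi'$ is bounded independently of $T$. Letting $T\to\infty$ gives $\|w(t)\|_0\le Ce^{-\gamma t}$. All derivatives of $w$ are bounded, so by interpolation they all decay exponentially.

For large $t$, the function $(\partial_t+\mathcal A_+)v=(\mathcal A_+-\mathcal A)v$ now decays exponentially. Lemma 4.2 and interpolation give exponential decay of $v$ and its derivatives. The same arguments apply at $-\infty$.

Finally, $\partial_\theta=-\sin^{-3}\theta\,\partial_t$, and $1/\sin\theta$ grows only like $|t|^{1/2}$. So all $\theta$-derivatives of $u$ and $v$ tend to zero at $\theta=0,\pi$. ∎

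*Proof of Theorem 1.1(b).* By Lemma 4.3 there are real rational polynomials $\bar u_j\to u$ in $C^\infty(\mathbb T^{1+d})$. Lemma 3.1, applied to $u$, gives witnesses and one constant $\Gamma$ that are valid for all large $j$. This fixes $K$, $N$ and $M_*$.

Consider one of the finitely many $E=E_{n,k}$ with $|k|<K$ and $n<N$. Put

$$
v_0=\sum_\pm\chi_\pm\,\mathcal A_\pm^{-1}\big(E|_{\tau=\pm1}\big).
$$

The function $g=E-DF(u)v_0$ is smooth and vanishes at $\theta=0,\pi$. Cutting it off near these points approximates it in $H^1_\theta H^s_x$ for every $s$, and hence in $W$. So there is $f\in C_c^\infty(\mathbb R\times\mathbb T^d)$ with $\|g-f\|<\frac18$.

By (H3) and Lemma 4.3, $f=DF(u)v_1$ with $v_1$ smooth on $\mathbb T^{1+d}$. Approximating $v_0+v_1$ gives a rational polynomial $v_{n,k}$ with $\|DF(u)v_{n,k}-E\|<\frac18$.

These finitely many columns satisfy (3.8) for $DF(\bar u_j)$ when $j$ is large, with $M$ independent of $j$. The constants $\Lambda$ stay bounded, while $\|F(\bar u_j)\|\to0$. Thus (4.1) holds for large $j$, with $r_0\to0$.

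By (3.3) and the inverse function theorem, $u_\pm$ are isolated among the equilibria in $\ell^1_m$. So the validated orbit joins $u_-$ to $u_+$ for large $j$. ∎

## 5 Applications

### 5.1 The global dynamics

In this subsection, distances between functions of $x$ are measured in $\ell^1_m$. Elements of $\mathcal K_\beta$ are Lipschitz in time, with a constant computable from $\beta$. The ball of radius $\beta$ in $\ell^1_{3m}$ is compact in $\ell^1_m$. Hence $\mathcal K_\beta$ is compact for locally uniform convergence.

**Lemma 5.1.** *Let $\Phi$ be a computable $1$-Lipschitz functional on $C([0,T];\ell^1_m)$. If $\Phi>0$ on $\mathcal K_\beta$, then a finite computation proves this.*

*Proof.* Consider all curves on $[-j,j]$ that obey the same bound and the same Lipschitz constant as the elements of $\mathcal K_\beta$. By truncation and rounding, list a finite $2^{-j}$-net in this set, consisting of piecewise linear curves with rational polynomial nodes. For each listed curve $w$, compute

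$$
\sup_{|t|\le j}\Big\|w(t)-w(0)+\int_0^t\mathcal N(w)\Big\|_0
$$

to accuracy $2^{-j}$. Discard $w$ if the result exceeds $Cj2^{-j}$, where $C$ is chosen so that no curve within $2^{-j}$ of a solution is discarded.

For $j\ge T$, the minimum of $\Phi$ over the remaining curves, minus $2^{-j}$, is a lower bound for $\Phi$ on $\mathcal K_\beta$. Any sequence of remaining curves with $j\to\infty$ has a subsequence converging to an element of $\mathcal K_\beta$. So this lower bound is eventually positive. ∎

**Lemma 5.2.** *Let $p$ be an end point of a certified orbit. One can compute $\rho_p>0$ such that the only element of $\mathcal K_\beta$ staying within $\rho_p$ of $p$ for all time is $p$. An element that stays within $\rho_p$ of $p$ on a half-line converges to $p$ along that half-line.*

*Proof.* By Section 4.2, Lemma 4.2 applies at $p$ with a known constant. Together with (4.2), it gives

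$$
\sup_t\|u-p\|_0\le C\sup_t\|u-p\|_0^{4/3}
$$

with a computable $C$. Take $\rho_p<C^{-3}$. For the second statement, apply the first to the limits of time translates. ∎

In particular, we can decide whether two certified end points are equal.

*Proof of Theorem 1.2.* The algorithm runs through all finite sets of certificates and all positive rationals $\varepsilon<\rho$ and $T$, interleaving the tests below. Let $\mathcal E$ be the set of end points of the certified orbits. Write $p\to q$ if a sequence of certified orbits, each with distinct end points, leads from $p$ to $q$.

The algorithm stops when it has verified the following.

1. We have $\rho\le\rho_p$ for all $p\in\mathcal E$, distinct points of $\mathcal E$ are more than $2\rho$ apart, and $p\to p$ never holds.
2. Every $u\in\mathcal K_\beta$ comes within distance less than $\varepsilon$ of $\mathcal E$ during $[0,T]$.
3. For every pair $p,q\in\mathcal E$ with $p\not\to q$, including $p=q$, and every $u\in\mathcal K_\beta$,

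$$
\min_{0\le t\le t'\le2T}\max\big\{\|u(0)-p\|_m-\varepsilon,\ \ \rho-\|u(t)-p\|_m,\ \ \|u(t')-q\|_m-\varepsilon\big\}>0 .
$$

Lemma 5.1 verifies tests 2 and 3 whenever they are true. The output is $\mathcal E$ and the relation $\to$.

(a) Let $u\in\mathcal K_\beta$. By test 2 and translation invariance, for each $i\in\mathbb Z$ there are $t_i\in[iT,(i+1)T]$ and $p_i\in\mathcal E$ with $\|u(t_i)-p_i\|_m<\varepsilon$. If $u$ stays within $\rho$ of $p_i$ on $[t_i,t_{i+1}]$, then $p_{i+1}=p_i$. Otherwise test 3 gives $p_i\to p_{i+1}$.

The relation $\to$ has no cycle, so the second case occurs only finitely often. If it never occurs, Lemma 5.2 shows that $u$ is a constant in $\mathcal E$. If it does occur, $u$ converges at its two ends to points $p,q\in\mathcal E$ with $p\to q$. Thus $\mathcal E$ contains all equilibria in $\mathcal K_\beta$, and $\to$ is exactly the chain relation.

(b) By Theorem 1.1(b), every equilibrium in $\mathcal K_\beta$ is the end point of a certified orbit. By Lemma 5.2 and compactness there are finitely many equilibria. Choose certificates for all of them, and for one orbit between each connected pair. Then $\to$ is the chain relation, and test 1 holds for small $\rho$.

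We claim that test 3 holds for small $\varepsilon$, whatever the value of $T$. If not, there are a pair $p\not\to q$, solutions $u_j\in\mathcal K_\beta$ and times $s_j\le t_j$ such that $u_j(s_j)$ tends to $p$, $u_j(t_j)$ tends to $q$, and $u_j$ reaches distance $\rho$ from $p$ in between. Translate the first such time to $0$. Pass to a subsequence along which $u_j$ converges to some $w$, and $s_j$, $t_j$ converge in $[-\infty,\infty]$.

If $\lim s_j$ is finite, replace $w$ by $p$ before that time. If $\lim t_j$ is finite, replace $w$ by $q$ after that time. The result still belongs to $\mathcal K_\beta$. It stays within $\rho$ of $p$ for $t\le0$ and is at distance $\rho$ at $t=0$. So it is a nonconstant orbit from $p$ to some equilibrium $p'$.

If $p'\neq q$, then $t_j$ tends to infinity, and there are times $s_j'\le t_j$ at which $u_j(s_j')$ tends to $p'$. We can then repeat the argument from $p'$. Since there is no cycle, the process reaches $q$ after finitely many steps. This gives $p\to q$, a contradiction.

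Fix such an $\varepsilon$. Every element of $\mathcal K_\beta$ eventually enters the open $\varepsilon$-neighborhood of $\mathcal E$. By compactness, test 2 holds for large $T$. Hence the algorithm stops. ∎

### 5.2 Some models

**The class of [11].** For $u_t=Lu+Q(u)$ on even functions, (H1) is automatic and the equation is a gradient system, so there is no cycle. Suppose $Q$ has odd degree and a negative leading coefficient, as in the Swift–Hohenberg equation. Standard energy estimates then provide $\beta$, and $\mathcal K_\beta$ is the set of solutions on the global attractor. The hypothesis of Theorem 1.2(b) is the Morse–Smale property. Connections are transitive in Morse–Smale systems [17], so the algorithm returns the exact connection graph.

**Derivatives in the nonlinearity.** The Burgers, Kuramoto–Sivashinsky, Cahn–Hilliard and Ohta–Kawasaki equations have the form (1.1). So do the planar Navier–Stokes equations in vorticity form. A conserved mean can be fixed at a rational value $c$ by adding to $\mathcal N$ the term $(\text{mean of }u)-c$, which forces every bounded entire solution to have mean $c$. Translation symmetry must be removed, for instance as in Remark 2.1.

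**Nonlinear principal parts.** Theorem 1.1 applies to polynomial cross-diffusion systems wherever they are parabolic, and to thin film equations $u_t+\operatorname{div}(u^3\nabla\Delta u)=\cdots$ along orbits bounded below by a positive constant. It also applies to fully nonlinear equations such as $u_t=\det(I+D^2u)+\cdots$, along orbits on which $I+D^2u$ is uniformly positive definite.

**Ill-posed equations.** For Floer's equation $u_t+\mathbf Ju_x=\nabla H(x,u)$, with $\mathbf J$ the standard symplectic matrix and $H$ polynomial, the principal symbol has eigenvalues $\pm k$. So (H1) holds, although there is no semiflow to integrate.

## 6 Future directions

The first task is an implementation. It will require sharper thresholds than (3.7), obtained by evaluating the residuals in Propositions 3.3 and 3.4 directly and by tuning the time scale in the definition of $\tau$. A second question is whether Theorem 1.2 can be extended to count isolated orbits exactly, which would compute the Morse–Floer boundary operator considered in [5]. A third is the treatment of orbits homoclinic to periodic solutions, which would bring proofs of chaos within the same framework.

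## References

[1] S. Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, *Comm. Pure Appl. Math.* 15 (1962).

[2] G. Arioli, H. Koch, Integration of dissipative partial differential equations: a case study, *SIAM J. Appl. Dyn. Syst.* 9 (2010).

[3] J. B. van den Berg, M. Breden, A simple rigorous integrator for semilinear parabolic PDEs, arXiv:2601.05146.

[4] J. B. van den Berg, M. Breden, R. Sheombarsing, Validated integration of semilinear parabolic PDEs, arXiv:2305.08221.

[5] J. B. van den Berg, M. Gameiro, J.-P. Lessard, R. van der Vorst, Toward computational Morse–Floer homology: forcing results for connecting orbits by computing relative indices of critical points, *Found. Comput. Math.* 24 (2024).

[6] J. B. van den Berg, J. Jaquette, J. D. Mireles James, Validated numerical approximation of stable manifolds for parabolic partial differential equations, *J. Dynam. Differential Equations* 35 (2023).

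[7] J. P. Boyd, Spectral methods using rational basis functions on an infinite interval, *J. Comput. Phys.* 69 (1987).

[8] M. Breden, Computer-assisted proofs for some nonlinear diffusion problems, *Commun. Nonlinear Sci. Numer. Simul.* 109 (2022).

[9] P. Brunovský, P. Poláčik, The Morse–Smale structure of a generic reaction-diffusion equation in higher space dimension, *J. Differential Equations* 135 (1997).

[10] M. Cadiot, J.-P. Lessard, Recent advances about the rigorous integration of parabolic PDEs via fully spectral Fourier-Chebyshev expansions, arXiv:2502.20644.

[11] J. Cyranka, J.-P. Lessard, Validated forward integration scheme for parabolic PDEs via Chebyshev series, *Commun. Nonlinear Sci. Numer. Simul.* 109 (2022), 106304.

[12] J. Cyranka, T. Wanner, Computer-assisted proof of heteroclinic connections in the one-dimensional Ohta-Kawasaki model, arXiv:1703.01022.

[13] S. Day, Y. Hiraoka, K. Mischaikow, T. Ogawa, Rigorous numerics for global dynamics: a study of the Swift–Hohenberg equation, *SIAM J. Appl. Dyn. Syst.* 4 (2005).

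[14] G. W. Duchesne, J.-P. Lessard, A. Takayasu, A rigorous integrator and global existence for higher-dimensional semilinear parabolic PDEs via semigroup theory, arXiv:2402.00406.

[15] D. Graça, N. Zhong, Computing the exact number of periodic orbits for planar flows, *Trans. Amer. Math. Soc.* 375 (2022).

[16] L. M. Graves, Some mapping theorems, *Duke Math. J.* 17 (1950).

[17] J. K. Hale, L. T. Magalhães, W. M. Oliva, *Dynamics in Infinite Dimensions*, 2nd ed., Springer, 2002.

[18] W. Kalies, K. Mischaikow, R. VanderVorst, An algorithmic approach to chain recurrence, *Found. Comput. Math.* 5 (2005).

[19] J.-P. Lessard, A. Takayasu, Rigorous integration of semilinear parabolic PDEs: forward evolution bounds and projected boundary value problems, arXiv:2610.29871.

[20] Y. Liu, L. Liu, T. Tang, The numerical computation of connecting orbits in dynamical systems: a rational spectral approach, *J. Comput. Phys.* 111 (1994).

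[21] K. J. Palmer, Exponential dichotomies and transversal homoclinic points, *J. Differential Equations* 55 (1984).

[22] C. Reinhardt, J. D. Mireles James, Fourier-Taylor parameterization of unstable manifolds for parabolic partial differential equations, arXiv:1601.00307.

[23] D. Wilczak, P. Zgliczyński, A geometric method for infinite-dimensional chaos: symbolic dynamics for the Kuramoto–Sivashinsky PDE on the line, *J. Differential Equations* 269 (2020).
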